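\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\V}{\mathcal{V}}

\title{A Short Proof of Polynomial Wasserstein Bounds\\
for Markov Chains with Contractive Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Qu, Blanchet and Glynn
that a \emph{contractive drift} condition yields an explicit polynomial rate of
convergence in Wasserstein distance. The rate comes from one induction with two
cases, which uses only positivity of the kernel and Bernoulli's inequality. The
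argument treats all real exponents $b>1$ alike, includes the $o(1/n^{b-1})$
refinement, and lowers the constant in the bound to $(1+n/b)^{1-b}$.
\end{abstract}

\section{Introduction}
Markov chains in queueing, optimization and sampling are usually studied through
their equilibria, so one needs to know how quickly equilibrium is approached.
When the noise is heavy-tailed or the restoring force is weak, the rate may be
only polynomial. Explicit bounds are then harder to prove than in the geometric
case, because there is no single contraction factor to iterate.

The main result of \citet{QBG23}, their Theorem 1, is such a bound in Wasserstein
distance. Its hypothesis is a contractive drift (CD) condition, and its
conclusion involves only an explicit constant and an expectation over one step of
the chain. The original proof has three algebraic stages. A first induction, based
on the inequalities of H\"older and Young, extracts a hierarchy of drift
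conditions from the given one. A second induction turns the hierarchy into series
with binomial weights. An interpolation between two of these series then handles
non-integer exponents. We show that all three stages can be omitted.

\subsection{Main contributions}
In the notation of Section \ref{section_main}, the hypotheses are $KU\le U$ and
$KV\le V-\Phi$, where $K$ is a positive kernel and $\Phi=U^{1/b}V^{1-1/b}$.
\begin{enumerate}[label=\roman*)]
\item We replace the three stages by the pointwise estimate
$K^nU\le(1+n/b)^{1-b}\Phi$, which takes a few lines to prove
(Lemma \ref{lemma_kernel}). No further drift condition or weighted series is
needed, and neither Jensen's nor H\"older's inequality is used.
\item We deduce the whole theorem, with a smaller constant
(Theorem \ref{theorem_main}). The chain is first shown to converge, with no rate,
in the metric induced by $\Phi$. The pointwise estimate turns this into both the
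explicit bound and the little-$o$ statement.
\end{enumerate}

\subsection{Related works}
The closest work is \citet{QBG23}, from which we take the setting and the
geometric part of the argument: integrating kernel inequalities along curves,
summing the increments of the backward chain, and concatenating curves to reach
its limit. In particular, the facts in Lemma \ref{lemma_curves} appear there. We
reprove them, replacing a Radon--Nikodym argument by the arc-length argument
familiar from the theory of upper gradients \citep{HKST15}. The kernel $K$ and the
geometric case go back to \citet{Steinsaltz99}, and backward iteration is classical
\citep{Letac86,DF99}. The telescoping bound $\sum_kK^k\Phi\le V$ is standard; for
this kernel it is recorded in \citet{QBG24}. That paper also gives a polynomial
bound, but takes the hierarchy of drift conditions as a hypothesis.

For total variation, \citet{JR02} obtain polynomial rates by extracting a hierarchy
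from one drift condition. \citet{DFMS04} instead construct a time-dependent
family of concave functions of $V$ and apply Jensen's inequality. Our sequences
$(1+n/b)^b$ and $(1+n/b)^{b-1}$ are their $H_\phi^{-1}(n)$ and $r_\phi(n)$ for
$\phi(v)=v^{1-1/b}$, although we do not need their family of functions.
\citet{HL23} derive explicit polynomial estimates from drift conditions on another
non-Markov kernel, the residual kernel of a minorization.

The nearest relative of Lemma \ref{lemma_kernel} is the method of \citet{CM23}, who
prove subgeometric Harris theorems by interpolating between weighted total
variation norms. Our case distinction can be read as a pointwise form of that
interpolation. What we add is a short induction in which it produces the constant
required here.

Section \ref{section_prelim} fixes notation and Section \ref{section_main} states
the theorem. Section \ref{section_finite}, which the proof does not use, explains
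a convention behind the uniqueness claim. Section \ref{section_proofs} contains
the proofs.

\section{Preliminaries}
\label{section_prelim}
We work in the setting of \citet{QBG23}. The state space $(\X,d)$ is a complete
metric space, and $\Gamma(x,y)$ denotes the set of rectifiable curves from $x$ to
$y$.
\begin{assumption}
\label{assumption_curves}
$\Gamma(x,y)$ is nonempty for all $x,y\in\X$.
\end{assumption}
For Borel $g\ge0$, write $L(\gamma;g)$ for the integral of $g$ along $\gamma$ with
respect to arc length. It is unchanged by continuous monotone reparametrization,
and every rectifiable curve can be parametrized by arc length
\citep[Section 2.5]{BBI01}. Let $\V$ consist of the Borel functions
$g:\X\to(0,\infty)$ with $\inf g>0$. Each $g\in\V$ gives an induced metric and a
Wasserstein distance,
\[
d_g(x,y)=\inf_{\gamma\in\Gamma(x,y)}L(\gamma;g),\qquad
W_g(Y,Z)=\inf\E\, d_g(Y',Z'),
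\]
where the second infimum is over couplings $(Y',Z')$ of the laws of $Y$ and $Z$.
Note that $d_g\ge(\inf g)\,d$.

Let $f,f_1,f_2,\dots$ be iid random maps of $\X$ into itself, independent of the
initial state $X_0$. Put
\[
F_n=f_n\circ\dots\circ f_1,\qquad \bar F_n=f_1\circ\dots\circ f_n,\qquad
X_n=F_n(X_0),\qquad \bar X_n=\bar F_n(X_0),
\]
with $F_0=\bar F_0$ the identity. Thus $X=(X_n)$ is the Markov chain of interest,
$(\bar X_n)$ is the backward chain, and $F_n$ and $\bar F_n$ have the same law.
Local expansion is measured by
\[
Df(x)=\lim_{\delta\downarrow0}\operatorname{Lip}\bigl(f|_{B_\delta(x)}\bigr),
\]
where $B_\delta(x)$ is the open ball and $\operatorname{Lip}$ is the Lipschitz
constant. The function $Df$ is upper semicontinuous, hence Borel.
\begin{assumption}
\label{assumption_lipschitz}
Almost surely, $Df(x)<\infty$ for every $x\in\X$.
\end{assumption}
Both assumptions are in force throughout.
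\begin{remark}
\label{remark_conventions}
We keep two conventions of \citet{QBG23}. First, the quantities whose expectations
are taken are understood to be jointly measurable in their arguments. Second,
calling $d_U$ a metric includes that it is finite, as it is whenever $U$ is locally
bounded. We use this finiteness only for uniqueness. The other induced metrics
may take the value $\infty$.
\end{remark}

\section{Main results}
\label{section_main}
The contractive kernel acts on Borel functions $g\ge0$ by
\[
Kg(x)=\E\bigl[Df(x)\,g(f(x))\bigr].
\]
It is additive, positively homogeneous and order preserving. The following is
Theorem 1 of \citet{QBG23}, strengthened by \eqref{new_bound}. Their bound is
\eqref{old_bound}.

\begin{theorem}
\label{theorem_main}
Let $b>1$, and let $U,V\in\V$ satisfy
\begin{equation}
\label{CD}
KU\le U,\qquad KV\le V-\Phi,\qquad\text{where }\Phi=U^{1/b}V^{1-1/b}.
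\end{equation}
Suppose that $\E\,d_V(X_0,X_1)<\infty$. Then $X$ has exactly one stationary
distribution. If $X_\infty$ has this distribution, then for all $n\ge0$,
\begin{align}
W_U(X_n,X_\infty)
&\le\Bigl(\frac{b}{n+b}\Bigr)^{b-1}\E\,d_V(X_0,X_1)\label{new_bound}\\
&\le\Biggl[\prod_{k=1}^{\lceil b\rceil-1}\frac{b}{n+k}\cdot
\frac{\lceil b\rceil-k}{b-k}\Biggr]^{\frac{b-1}{\lceil b\rceil-1}}
\E\,d_V(X_0,X_1).\label{old_bound}
\end{align}
In addition, $n^{b-1}W_U(X_n,X_\infty)\to0$.
\end{theorem}

\begin{proof}[Proof sketch of Theorem \ref{theorem_main}]
We pass from $V$ to $U$ through the intermediate weight $\Phi$.
\begin{enumerate}[label=\roman*)]
\item Telescoping gives $\sum_kK^k\Phi\le V$. Hence the backward chain converges in
$d_\Phi$, after travelling an expected distance of at most $\E\,d_V(X_0,X_1)$.
\item For any $r>1$, at each point either $U\le r^{-b}V$ or $KV\le(1-1/r)V$. Using
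this alternative with $r=1+n/b$ at time $n$ leads to $K^nU\le(1+n/b)^{1-b}\Phi$.
So $n$ steps of the chain turn a bound in $W_\Phi$ into a bound in $W_U$ that is
smaller by the factor $(1+n/b)^{1-b}$.\qedhere
\end{enumerate}
\end{proof}

For integer $b$, the constants in \eqref{new_bound} and \eqref{old_bound} are
asymptotically equal as $n\to\infty$. For other $b$ they can be far apart: the
constant in \eqref{old_bound} diverges as $b$ decreases to any integer $m\ge2$,
whereas the constant in \eqref{new_bound} never exceeds $1$.

\section{Finite metrics and uniqueness}
\label{section_finite}
A finite Borel function can have an infinite integral along every curve between
two points. The finiteness convention in Remark \ref{remark_conventions} excludes
this for $U$. Existence and the convergence bounds hold without the convention,
but uniqueness does not.
\begin{proposition}
\label{proposition_finite}
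If $d_U$ is allowed to take the value $\infty$, then for every $b>1$ there is a
chain that satisfies Assumptions \ref{assumption_curves} and
\ref{assumption_lipschitz}, condition \eqref{CD} and $\E\,d_V(X_0,X_1)=0$, and has
more than one stationary distribution.
\end{proposition}

\section{Proofs}
\label{section_proofs}
\subsection{Proofs for Section \ref{section_main}}
Write $r_n=1+n/b$.

\begin{lemma}
\label{lemma_kernel}
Under \eqref{CD}, $K^nU\le r_n^{1-b}\,\Phi$ for all $n\ge0$.
\end{lemma}
\begin{proof}[Proof of Lemma \ref{lemma_kernel}]
Since $KU\le U$, we have $K^nU\le U$ for all $n$. We show by induction that
\begin{equation}
\label{decay}
K^nU\le r_n^{-b}\,V.
\end{equation}
For $n=0$, the inequality $0\le KV\le V-\Phi$ gives $U\le V$. Let $n\ge1$ and fix
$x$. If $U(x)\le r_n^{-b}V(x)$, then \eqref{decay} holds at $x$ because
$K^nU\le U$. Otherwise $\Phi(x)\ge V(x)/r_n$, and the induction hypothesis gives
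\[
K^nU(x)\le r_{n-1}^{-b}\,KV(x)\le r_{n-1}^{-b}\Bigl(1-\frac1{r_n}\Bigr)V(x)
\le r_n^{-b}\,V(x).
\]
The last step is Bernoulli's inequality,
$1-1/r_n\le\bigl(1-1/(br_n)\bigr)^b=(r_{n-1}/r_n)^b$. This proves \eqref{decay}.
A weighted geometric mean of the two bounds on $K^nU$ now yields
\[
K^nU\le U^{1/b}\bigl(r_n^{-b}V\bigr)^{1-1/b}=r_n^{1-b}\,\Phi.\qedhere
\]
\end{proof}

The next lemma does not involve \eqref{CD}.

\begin{lemma}
\label{lemma_curves}
Let $g\in\V$.
\begin{enumerate}[label=(\alph*)]
\item For all $n\ge0$ and $\gamma\in\Gamma(x,y)$, we have
$\E\,d_g(F_n(x),F_n(y))\le L(\gamma;K^ng)$.
\item If $\sum_kd_g(x_k,x_{k+1})<\infty$, then $d_g(x_k,x_\infty)\to0$ for some
$x_\infty\in\X$.
\end{enumerate}
\end{lemma}
\begin{proof}[Proof of Lemma \ref{lemma_curves}]
(a) Fix a locally Lipschitz realization of $f$, and put $T_fh=Df\cdot(h\circ f)$
for Borel $h\ge0$. Parametrize $\gamma$ by arc length on $[0,\ell]$, and let $s(t)$
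be the length of $f\circ\gamma|_{[0,t]}$. If $c>Df(\gamma(t))$, then $f$ is
$c$-Lipschitz near $\gamma(t)$, so it stretches subarcs of $\gamma$ near $t$ by a
factor of at most $c$. Hence $s$ is finite and Lipschitz, by compactness of
$[0,\ell]$, and $s'(t)\le Df(\gamma(t))$ almost everywhere. Therefore
\[
L(f\circ\gamma;h)=\int_0^\ell h\bigl(f(\gamma(t))\bigr)\,s'(t)\,dt
\le L(\gamma;T_fh).
\]
This holds for every rectifiable curve. Applying it to $f_n,\dots,f_1$ in turn gives
\[
d_g(F_n(x),F_n(y))\le L(F_n\circ\gamma;g)\le L(\gamma;T_{f_1}\cdots T_{f_n}g).
\]
By independence, $\E\,T_{f_1}\cdots T_{f_n}g=K^ng$ pointwise, and Tonelli's theorem
gives (a).

(b) Choose $\gamma_k\in\Gamma(x_k,x_{k+1})$ with $\sum_kL(\gamma_k;g)<\infty$, and
concatenate these curves, running $\gamma_k$ on $[1-2^{-k},1-2^{-k-1}]$. The total
length is finite because $\inf g>0$. Since $\X$ is complete, the concatenation
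extends to a rectifiable curve on $[0,1]$. Its endpoint $x_\infty$ satisfies
$d_g(x_k,x_\infty)\le\sum_{j\ge k}L(\gamma_j;g)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem_main}]
\emph{Existence.} Note that $\Phi\in\V$. By \eqref{CD}, $K^kV\le V<\infty$ and
$K^k\Phi\le K^kV-K^{k+1}V$, so $\sum_{k\ge0}K^k\Phi\le V$. Sum
Lemma \ref{lemma_curves}(a) over time, with $g=\Phi$, and take the infimum over
$\gamma$:
\[
\sum_{k\ge0}\E\,d_\Phi(F_k(x),F_k(y))\le d_V(x,y),\qquad x,y\in\X.
\]
The same holds with $\bar F_k$ in place of $F_k$. Now $(\bar X_k,\bar X_{k+1})$ is
the image under $\bar F_k$ of the pair $(X_0,f_{k+1}(X_0))$, which is independent
of $\bar F_k$ and distributed as $(X_0,X_1)$. Integrating over $(x,y)$ with respect
to this distribution gives
\[
\sum_{k\ge0}\E\,d_\Phi(\bar X_k,\bar X_{k+1})\le\E\,d_V(X_0,X_1)<\infty.
\]
By Lemma \ref{lemma_curves}(b), $\bar X_k$ converges almost surely in $d_\Phi$, and
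hence in $d$, to a limit $X_\infty$. By the triangle inequality,
$e_k=\E\,d_\Phi(\bar X_k,X_\infty)$ is at most the tail of the last series from
index $k$. Thus
\begin{equation}
\label{tails}
e_0\le\E\,d_V(X_0,X_1),\qquad e_k\to0.
\end{equation}
The map $f$ is continuous, and $f(\bar X_k)$ has the law of $\bar X_{k+1}$. Letting
$k\to\infty$ shows that $f(X_\infty)$ has the law of $X_\infty$, so this law is
stationary.

\emph{Rate.} Lemmas \ref{lemma_kernel} and \ref{lemma_curves}(a) give
\[
\E\,d_U(F_n(x),F_n(y))\le r_n^{1-b}\,d_\Phi(x,y),\qquad x,y\in\X.
\]
Apply an independent copy of $F_n$ to both entries of $(\bar X_k,X_\infty)$. The
result couples the laws of $X_{n+k}$ and $X_\infty$, so
\[
W_U(X_{n+k},X_\infty)\le r_n^{1-b}\,e_k,\qquad n,k\ge0.
\]
By \eqref{tails}, the choice $k=0$ proves \eqref{new_bound}. The choice
$k=\lfloor N/2\rfloor$, $n=N-k$ proves
\[
N^{b-1}W_U(X_N,X_\infty)\le(2b)^{b-1}e_{\lfloor N/2\rfloor}\to0.
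\]
For \eqref{old_bound}, each of the $\lceil b\rceil-1$ factors
$\frac{b}{n+k}\cdot\frac{\lceil b\rceil-k}{b-k}$ is at least $\frac{b}{n+b}$,
because $k<b\le\lceil b\rceil$.

\emph{Uniqueness.} Given $x,y$, choose $\gamma\in\Gamma(x,y)$ with
$L(\gamma;U)<\infty$. We have $K^nU\le U$, and $K^nU\to0$ pointwise by
Lemma \ref{lemma_kernel}. Dominated convergence gives
\[
(\inf U)\,\E\,d(F_n(x),F_n(y))\le L(\gamma;K^nU)\to0.
\]
If $\pi,\pi'$ are stationary and $h$ is bounded and Lipschitz, then by bounded
convergence
\[
\int h\,d\pi-\int h\,d\pi'
=\iint\E\bigl[h(F_n(x))-h(F_n(y))\bigr]\,\pi(dx)\,\pi'(dy)\to0.
\]
Such functions determine a Borel probability measure, so $\pi=\pi'$.
\end{proof}

\subsection{Proofs for Section \ref{section_finite}}
\begin{proof}[Proof of Proposition \ref{proposition_finite}]
Let $\X$ be the graph with two vertices $p_\pm$ and edges $\{j\}\times[-1,1]$,
$j\ge1$, where $(j,\pm1)=p_\pm$. With the shortest-path metric it is complete and
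satisfies Assumption \ref{assumption_curves}. Define a deterministic map by
\[
f(j,t)=\bigl(j+1,\ \psi(2^{3^{j+1}}t^3)\bigr),\qquad \psi(u)=\max(-1,\min(u,1)).
\]
This map is locally Lipschitz, and it equals $p_\pm$ wherever $\pm t\ge1/8$. Also,
$Df$ vanishes at both vertices and at every midpoint $(j,0)$. Along an orbit,
$|t|^{3^{-j}}$ doubles at each step until a vertex is reached, so every orbit with
$t\ne0$ reaches one. Hence, for each $x$, $K^n\mathbf 1(x)=0$ for all large $n$.

It follows that $V=\sum_{n\ge0}2^nK^n\mathbf 1$ belongs to $\V$ and satisfies
$KV\le V/2$. So \eqref{CD} holds with $U=2^{-b}V$ and $\Phi=V/2$. For $X_0=p_+$ we
have $d_V(X_0,X_1)=0$, and the point masses at $p_+$ and $p_-$ are both stationary.
\end{proof}

\end{document}
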